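# The simplicial boundary is a quasi-isometry invariant of virtually special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hagen showed that all cocompact cubulations of a virtually abelian group have isomorphic simplicial boundaries, and asked which groups have this property. We prove that every virtually compact special group has it, and that the boundary depends only on the quasi-isometry type of the group. This follows from two theorems. The simplicial boundary is a quasi-isometry invariant of cocompact CAT(0) cube complexes with factor systems, and every cocompact cubulation of a virtually compact special group has a factor system.

## 1. Introduction

A *cubulation* of a group is a proper cocompact action on a CAT(0) cube complex $X$. Write $\Delta_X$ for the simplicial boundary of $X$. Hagen [H14, Theorem A] proved that $\Delta_X$ is the $(n-1)$-dimensional hyperoctahedron for every cubulation of a virtually $\mathbb Z^n$ group. From this he deduced the classification of cubulated crystallographic groups. He asked for which groups $\Delta_X$ is independent of the cubulation, and noted that it is unknown when $\Delta_X$ is a quasi-isometry invariant.

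**Previous results.**

- The virtually abelian case was strengthened by the cubical flat torus theorem of Wise–Woodhouse [WW]. The crystallographic classification was extended to Helly groups [Ho], hierarchically hyperbolic groups [PS] and equivariant coarse medians [CCT].
- Fioravanti–Levcovitz–Sageev [FLS] showed that all cubulations of a twistless right-angled Artin group, or of certain right-angled Coxeter groups, induce the same coarse median. This fails for every other right-angled Artin group.
- Fernós–Futer–Hagen [FFH] proved that $\Delta_X$ is homotopy equivalent to the Tits boundary. They asked an equivariant homotopy version of Hagen's question.
- Parts of the structure at infinity are known to be invariant in dimension two [X, Oh], for right-angled Artin groups [Hu, AGM], and under branching hypotheses [BBP]. Huang–Kleiner–Stadler [HKS] proved that quasi-isometries between universal covers of compact special complexes preserve Morse flats.
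- Factor systems exist when the *action* is virtually cospecial [BHS], and under weaker conditions on the action [HS]. Shepherd [Sh] found a group that has one cubulation with a factor system and one without.

**New results.** Call a CAT(0) cube complex *cocompact* if it is locally finite and its automorphism group acts cocompactly.

**Theorem 1.** *Let $X$ and $Y$ be cocompact CAT(0) cube complexes with factor systems. If they are quasi-isometric, then $\Delta_X$ and $\Delta_Y$ are isomorphic simplicial complexes.*

**Theorem 2.** *Every cubulation of a virtually compact special group has a factor system.*

The action in Theorem 2 is not assumed to be virtually cospecial. The two theorems and [FFH, Theorem A] give:

**Corollary 3.** *Let $G$ and $G'$ be quasi-isometric virtually compact special groups, with arbitrary cubulations $X$ and $X'$. Then $\Delta_X\cong\Delta_{X'}$, and the Tits boundaries of $X$ and $X'$ are homotopy equivalent.*

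Hagen's theorem is the virtually abelian case, with $X'$ the standard tiling of $\mathbb R^n$. Corollary 3 answers his question for all virtually compact special groups, including all right-angled Artin and Coxeter groups.

Cocompactness is needed in Theorem 1: five quadrants glued cyclically are quasi-isometric to the plane. The isomorphism cannot in general be equivariant, as the standard and $45^\circ$-rotated actions of $D_\infty\times D_\infty$ on the square tiling show. We do not settle the equivariant question of [FFH], or Hagen's question for all cubulated groups.

The proof of Theorem 1 uses the orthant theorem of [HKS]. As in Kleiner–Leeb's and Huang's work, we recover combinatorial structure from intersections of quasiflats. The new point is that Morse quasiflats detect enough vertices to span a copy of the whole boundary.

## 2. Preliminaries

### Convex sets and factors

We identify a cube complex with its vertex set, with the combinatorial metric. Let $\mathcal W(C)$ be the set of hyperplanes separating two points of $C$. For a set $S$ of hyperplanes, $S^\perp$ is the set of hyperplanes crossing every member of $S$. Two sets $S,S'$ *cross* if $S'\subset S^\perp$. We use the following standard facts about a convex set $C$ (see [HS, §2]).

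- The gate map to $C$ is 1-Lipschitz. It sends a convex set or geodesic $D$ to a convex set or geodesic with hyperplanes $\mathcal W(C)\cap\mathcal W(D)$.
- Convex sets with the same hyperplanes are *parallel*. For $x\in C$ there is a unique convex set $C_x^\perp\ni x$ with hyperplanes $\mathcal W(C)^\perp$. The parallel copies of $C$ fill out a convex product $C\times C_x^\perp$. For a geodesic, this notation refers to its hull.
- The hull of $N_r(C)$ lies in $N_{r\dim X}(C)$. A geodesic in $N_r(C)$ has at most $2r$ hyperplanes outside $\mathcal W(C)$.

A *factor* is a set of the form $C_x^\perp$, or equivalently a convex set $F$ with $\mathcal W(F)=\mathcal W(F)^{\perp\perp}$. Gating carriers shows that $S^\perp$ is the hyperplane set of a factor whenever $S$ is finite. For cocompact $X$, having a factor system is equivalent to:

**(F)** Each vertex lies in only finitely many factors.

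Indeed, by [HS] the smallest gate-closed family containing $X$ and the combinatorial hyperplanes consists of the $C_x^\perp$ with $C$ finite, and every factor is a decreasing intersection of these.

Until the end of §5, all complexes are cocompact and satisfy (F). There are two consequences.

**(F1)** Strictly monotone sequences of sets of the form $S^\perp$ have bounded length. Each $S^\perp$ equals $S_0^\perp$ for some finite $S_0\subset S$.

To see this for finite sets $S$, gate the corresponding factors into one another to make them nested. The general case follows.

**(F2)** A group acting cocompactly on $X$ has finitely many orbits of factors, and the stabiliser of a factor acts cocompactly on it. In particular, bounded factors have boundedly many hyperplanes.

### The boundary

A *UBS* is an infinite set of hyperplanes that is inseparable, unidirectional and without facing triples. Two UBSs are equivalent if they differ by a finite set. A UBS is *minimal* if it is equivalent to every UBS it contains. The vertices of $\Delta_X$ are the classes of minimal UBSs.

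Write $v\in\partial S$ if almost all (all but finitely many) hyperplanes of $v$ lie in $S$, and put $\partial C=\partial\mathcal W(C)$. A set of vertices spans a simplex if it lies in $\partial U$ for some UBS $U$. We use these facts from [H13, FFH].

- Every UBS is equivalent to a finite disjoint union of minimal ones, unique up to equivalence. For any two of these, almost every hyperplane of one crosses almost all hyperplanes of the other, in at least one of the two orders.
- The hyperplanes of a geodesic ray form a UBS. So unbounded convex sets have nonempty boundary.
- The boundary of a product is the join of the boundaries.

The sets $\mathcal W(C)$ and $S^\perp$ are inseparable. By minimality, if such a set contains infinitely many hyperplanes of $v$, it contains almost all of them.

A *chain* is a strictly decreasing sequence of halfspaces $\mathfrak h_i$, with hyperplanes $H_i$. Every vertex contains an infinite chain. By unidirectionality, two infinite chains with a pair of disjoint terms lie in different vertices.

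Let $v^\perp$ be the set of hyperplanes crossing almost all hyperplanes of $v$. Let $\operatorname{lk}(\sigma)$ be the set of vertices adjacent to every vertex of $\sigma$.

**Lemma 2.1.**

(a) *Every infinite chain in $v$ has a subchain with $H_i^\perp\cap H_j^\perp=v^\perp$ for all $i\ne j$. In particular $v\in\partial(v^{\perp\perp})$.*

(b) *The complex $\Delta_X$ is flag, and $\operatorname{lk}(v)=\partial(v^\perp)$. If $v,w$ are adjacent, then $v^{\perp\perp}$ and $w^{\perp\perp}$ cross.*

(c) *Infinite chains in distinct nonadjacent vertices are eventually disjoint.*

*Proof.* (a) The sets $T_i=\{H_j:j\ge i\}^\perp$ increase to $v^\perp$. For fixed $i$, the sets $H_i^\perp\cap H_j^\perp$ decrease to $T_i$. Both sequences stabilise by (F1), so we can extract the subchain.

(b) If $w\in\partial(v^\perp)$, then $v^{\perp\perp}\subset w^\perp$. Thus $v\in\partial(w^\perp)$, and $v^{\perp\perp}$ crosses $w^{\perp\perp}$. Adjacent vertices are related in this way by the decomposition of UBSs. Conversely, pairwise related vertices lie in the boundaries of the factors of a convex product, so they span a simplex.

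(c) Let $(\mathfrak h_i)$ lie in $v$ and $(\mathfrak v_j)$ in $w$. Discard initial terms so that no $H_i$ lies in $w$ or $w^\perp$, and no $V_j$ lies in $v^\perp$. Choose $i$ so large that $V_1$ lies outside $\mathfrak h_i$. For large $j$, the hyperplane $H_i$ lies outside $\mathfrak v_j$, so $\mathfrak v_j$ is contained in $\mathfrak h_i$ or disjoint from it. In the first case $H_i$ separates $V_1$ from $V_j$, contradicting inseparability of $w$. ∎

A geodesic $\gamma$ is *narrow* if, for some $\kappa$, no two $\kappa$-element subsets of $\mathcal W(\gamma)$ cross. Equivalently, it is at finite Hausdorff distance from its hull; the distance is then at most $2\kappa$. By the decomposition of UBSs, a narrow ray represents a vertex, which we also call narrow. Two narrow rays representing the same vertex stay a bounded distance apart, since each stays close to the hull of the other.

An *orthant* (respectively *flat*) is an isometrically embedded product $\gamma_1\times\dots\times\gamma_k$ of geodesic rays (respectively lines).

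**Lemma 2.2.** *Let $C$ be convex. Let $\{v_j^+,v_j^-\}\subset\partial C$, for $1\le j\le k$, be pairs of distinct narrow vertices, with vertices from different pairs adjacent. Then $C$ contains a flat whose $j$th line has ends $v_j^\pm$.*

*Proof.* For $k=1$, gate representing rays $\gamma^\pm$ into $C$. They share finitely many hyperplanes, so the median $m_t$ of a base point, $\gamma^-(t)$ and $\gamma^+(t)$ stays bounded. Take a limit of geodesics from $\gamma^-(t)$ through $m_t$ to $\gamma^+(t)$.

In general, the sets $((v_j^+)^\perp\cap(v_j^-)^\perp)^\perp$ pairwise cross by Lemma 2.1(b). Choose a line in each factor of the resulting product, and gate the flat into $C$. ∎

## 3. Regular vertices

Vertices with the same link are *twins*. Twins are nonadjacent. A vertex $v$ is *regular* if it is represented by a ray $\gamma$ such that $S^\perp=v^\perp$ for every $S\subset\mathcal W(\gamma)$ of sufficiently large cardinality. Such a ray is narrow.

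**Lemma 3.1.** *Let $\mathfrak h$ be a halfspace, $\mathcal B$ a set of hyperplanes and $\Lambda$ a finite set of automorphisms. Suppose that*
$$b\mathfrak h\subsetneq\mathfrak h\quad\text{and}\quad H^\perp\cap(bH)^\perp=\mathcal B=b\mathcal B\qquad\text{for all } b\in\Lambda.$$
*Then for every sequence $(b_n)$ in $\Lambda$, the chain $\mathfrak h_n=b_1\cdots b_n\mathfrak h$ lies in a regular vertex $u$ with $u^\perp=\mathcal B$.*

*Proof.* We have $H_n^\perp\cap H_{n+1}^\perp=\mathcal B$. Let $D$ be a factor with hyperplanes $\mathcal B^\perp$. Every $H_n$ crosses $D$, and no hyperplane of $D$ crosses two of them. The gates of a point of $D\setminus\mathfrak h$ in the sets $D\cap\mathfrak h_n$ lie on a geodesic ray $\gamma\subset D$.

A hyperplane that $\gamma$ crosses between $H_n$ and $H_{n+1}$ separates $H_{n-1}$ from $H_{n+2}$. The number of these is bounded, since $\Lambda$ is finite. So every large $S\subset\mathcal W(\gamma)$ has two members separated by both $H_n$ and $H_{n+1}$, for some $n$. Hence $S^\perp=\mathcal B$. It follows that $\gamma$ is narrow and represents the required vertex. ∎

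**Lemma 3.2.** *Let $v$ be a vertex.*

(a) *There are distinct regular vertices $u_+,u_-$ with $u_\pm^\perp=v^\perp$.*

(b) *Let $A$ be a factor such that $v\in\partial A$ has no neighbour in $\partial A$, and $|\partial A|\ge3$. Then $\partial A$ contains continuum many regular vertices $u$ with $u^\perp\subset v^\perp$.*

*Proof.* For (a), put $A=X$. In both cases $A$ contains a factor $D$ with hyperplanes $v^{\perp\perp}$. By (F), the common stabiliser of $A$ and $D$ has finite index in the stabiliser of $D$. It therefore has finitely many orbits of halfspaces of $D$. By Lemma 2.1(a), it contains an element $g$ with $g\mathfrak h\subsetneq\mathfrak h$ and $H^\perp\cap(gH)^\perp=v^\perp$, for some halfspace $\mathfrak h$ of $D$. Also $gv^\perp=v^\perp$. Applying Lemma 3.1 to $(\mathfrak h,\{g\})$ and $(\mathfrak h^*,\{g^{-1}\})$ gives $u_\pm\in\partial D$. This proves (a).

For (b), put $\mathfrak h_n=g^n\mathfrak h$. The vertices $u_\pm$ have no neighbours in $\partial A$. By Lemma 2.1(c), a chain in a third vertex of $\partial A$ has a term $\mathfrak v$ disjoint from $\mathfrak h_n$ and $\mathfrak h_{-n}^*$ for large $n$. It contains arbitrarily large balls of $A$.

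Let $\ell\subset A$ be a line with ends $u_\pm$. By (F2), some translate $a\ell$ with $aA=A$ meets $\mathfrak v$, and hence has a subray in $\mathfrak v$. This subray represents neither $u_+$ nor $u_-$. By symmetry, assume $au_+\ne u_\pm$. Lemma 2.1(c) now gives $n$ with $a\mathfrak h_n\subset\mathfrak h_{-n}\setminus\mathfrak h_n$. So
$$b_1=g^{2n+1}\quad\text{and}\quad b_2=g^{n+1}ag^n$$
send $\mathfrak h$ to disjoint subsets of $\mathfrak h_1$.

Let $\mathcal M$ be the monoid they generate, and put $\mathcal B=(\mathcal MH)^\perp\subset v^\perp$. For $b\in\mathcal M$ we have $b\mathcal B\supset\mathcal B$, so equality holds by (F1). Choose $s\in\mathcal M\setminus\{1\}$ with $\mathcal B_s=H^\perp\cap(sH)^\perp$ minimal. For $t\in\mathcal M$ we have $\mathcal B_{st}\subset\mathcal B_s$, and hence equality. Thus $\mathcal B_s\subset(s\mathcal MH)^\perp=\mathcal B$, and so $\mathcal B_{st}=\mathcal B$ for all $t$.

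Lemma 3.1 therefore applies to $\{sb_1,sb_2\}$. Different sequences give eventually disjoint chains, hence different vertices of $\partial A$. ∎

**Proposition 3.3.** *Each twin class either consists of two regular vertices or contains continuum many regular vertices. Consequently, every full subcomplex of $\Delta_X$ containing all regular vertices is isomorphic to $\Delta_X$.*

*Proof.* The class $T$ of $v$ contains two regular vertices by Lemma 3.2(a). Suppose $|T|\ge3$. By (F1), $\mathcal B=\bigcap_{w\in T}w^\perp$ is a finite intersection, so $\partial\mathcal B=\operatorname{lk}(v)$. Let $A$ be a factor with hyperplanes $\mathcal B^\perp$. Then $T\subset\partial A$ and $\partial A\cap\operatorname{lk}(v)=\emptyset$. The vertices given by Lemma 3.2(b) satisfy $\mathcal B\subset u^\perp\subset v^\perp$, so they lie in $T$.

There are countably many hyperplanes, hence at most continuum many vertices. A subcomplex as in the statement therefore meets each twin class in a subset of full cardinality. Choosing a bijection for each class gives an isomorphism. ∎

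## 4. Morse quasiflats

Following [HKS], a $k$-dimensional quasiflat $Q$ is *Morse* if, in every asymptotic cone and for every $p\in Q_\omega$, the map
$$H_k(Q_\omega,Q_\omega-p)\to H_k(X_\omega,X_\omega-p)$$
is injective. Quasi-isometries preserve this property. We use the following result.

**Orthant theorem** [HKS, Theorem 1.8]. *In a proper finite-dimensional CAT(0) cube complex, every Morse $k$-quasiflat is at finite Hausdorff distance from a finite union of $k$-dimensional orthants.*

Orthants in our sense are called $\ell^1$-orthants in [HKS].

Call an orthant or flat $\gamma_1\times\dots\times\gamma_k$ *$\kappa$-tight* if
$$|S_1^\perp\cap\dots\cap S_k^\perp|<\kappa\quad\text{whenever } S_j\subset\mathcal W(\gamma_j)\text{ and }|S_j|\ge\kappa\text{ for all } j.$$
Call it *tight* if it is $\kappa$-tight for some $\kappa$. By (F2), this is equivalent to $\bigcap_j\partial(S_j^\perp)=\emptyset$ for all sufficiently large $S_j$.

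Tightness forces each $\gamma_j$ to be narrow with constant $\kappa$. So a tight orthant determines a simplex, which we also call *tight*. Tight simplices are maximal, as one sees by taking $S_j\subset v_j^{\perp\perp}$. Tightness is unaffected by finite changes to the sets $\mathcal W(\gamma_j)$. A flat is tight exactly when its $2^k$ orthants are.

**Lemma 4.1.** *A maximal simplex with regular vertices is tight. If $\sigma$ is tight, $v\in\sigma$, and $u\in\operatorname{lk}(\sigma-v)$ is regular with $\operatorname{lk}(u)\subset\operatorname{lk}(v)$, then $\sigma-v+u$ is tight.*

*Proof.* For large sets $S$ on a ray witnessing regularity of $u$, we have $\partial(S^\perp)=\operatorname{lk}(u)$. This gives the first claim. For the second, note also that $\operatorname{lk}(v)\subset\partial(S_1^\perp)$ whenever $S_1\subset v^{\perp\perp}$. ∎

**Proposition 4.2.**

(a) *Tight flats are Morse.*

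(b) *If a $k$-quasiflat is at finite Hausdorff distance from a $\kappa$-tight $k$-flat, then this distance is bounded in terms of $X$, $\kappa$ and the quasi-isometry constants.*

(c) *The orthants in the orthant theorem are tight.*

*Proof.* Let $F_n$ be $\kappa$-tight $k$-flats with nonempty limit $F_\omega\cong\mathbb R^k$ in some cone. They are uniformly close to their hulls, so the gate maps induce a 1-Lipschitz retraction $\pi:X_\omega\to F_\omega$.

Let $x\notin F_\omega$. A small neighbourhood of $x$ lies in a limit of convex sets $U_n$ whose distance from $\operatorname{Hull}(F_n)$ tends to infinity. Each hyperplane separating these two sets crosses all of $\mathcal W(U_n)\cap\mathcal W(F_n)$. By tightness, some coordinate line of $F_n$ shares fewer than $\kappa$ hyperplanes with $U_n$. So $\pi$ maps the neighbourhood into an affine hyperplane of $F_\omega$. We deduce:

$$\text{If } M\subset X_\omega\text{ is compact, then the interior of }\pi(M)\text{ in } F_\omega\text{ lies in } M.\tag{1}$$

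Otherwise there is a closed ball $B\subset\pi(M)$ of $F_\omega$ missing $M$. The compact set $M\cap\pi^{-1}(B)$ then misses $F_\omega$, so its image $B$ lies in finitely many affine hyperplanes. This is impossible.

(a) Suppose injectivity fails at $p$. Then a nonzero multiple of the boundary of a ball about $p$ in $F_\omega$ bounds a singular chain in $X_\omega-p$. The $\pi$-image of its support covers the ball, contradicting (1).

(b) Otherwise take counterexamples $Q_n,F_n$ with Hausdorff distances $d_n\to\infty$. Rescale by $d_n$ at a point of one of them that is at least $d_n/2$ from the other. Then $Q_\omega\ne F_\omega$ are bilipschitz copies of $\mathbb R^k$ at finite Hausdorff distance. The map $\pi|_{Q_\omega}$ is a continuous quasi-isometry between copies of $\mathbb R^k$, so it is proper and onto. By (1), $F_\omega\subset Q_\omega$. Invariance of domain gives equality, a contradiction.

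(c) Suppose that one of the orthants $\gamma_1\times\dots\times\gamma_k$ of $Q$ is not tight. We construct, in some cone, a product $U\times J_2\times\dots\times J_k$ with $U$ contractible and the $J_j$ arcs, together with an arc $J_1\subset U$, such that:

- $J=J_1\times\dots\times J_k$ lies in $Q_\omega$;
- for some interior point $p=(p_j)$ of $J$, the ends of $J_1$ are joined by a path in $U-p_1$.

Then $[J_1]=0$ in $H_1(U,U-p_1)$, so the cross product $[J]$ vanishes in $H_k(X_\omega,X_\omega-p)$. But $[J]$ generates $H_k(Q_\omega,Q_\omega-p)$, contradicting the Morse property.

*Case 1: some ray, say $\gamma_1$, is not narrow.* There are geodesic rays $\beta_n$ that start at $\gamma_1(0)$, eventually agree with $\gamma_1$, and satisfy $d_n=\max_t d(\beta_n(t),\gamma_1(t))\to\infty$. Let the maximum occur at $t_n\ge d_n/2$. Rescale by $d_n$ at the points $(\gamma_1(t_n),\gamma_2(d_n),\dots,\gamma_k(d_n))$, whose limit is $p$. Let $U$ be the limit of $\operatorname{Hull}(\gamma_1)$, and let $J_1$ be the limit of $\gamma_1[\max(0,t_n-2d_n),\,t_n+2d_n]$. Join the ends of this segment to the corresponding part of $\beta_n$ by geodesics of length at most $d_n$. The limiting path avoids $p_1$.

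*Case 2: all the rays are narrow.* For each $n$ there are sets $S_j\subset\mathcal W(\gamma_j)$ of size at least $n$ such that $\mathcal B=\bigcap S_j^\perp$ has nonempty boundary. By gating, $\operatorname{Hull}(\gamma_j)$ contains a segment of length $n$ with hyperplanes in $\mathcal B^\perp$. The product of these segments is uniformly close to $Q$, and is a face of a $(k+1)$-dimensional box of side $n$. Rescale by $n$, and take $U=J_1\times[0,1]$. ∎

## 5. Proof of Theorem 1

Let $f:X\to Y$ be a quasi-isometry; we may assume the complexes are unbounded. Let $\mathcal T_X\subset\Delta_X$ be the union of the tight simplices. It contains every simplex with regular vertices: extend the simplex to a maximal one, and replace the new vertices by regular twins.

Fix asymptotic cones with constant base points, and let $h:X_\omega\to Y_\omega$ be the homeomorphism induced by $f$. For a simplex $\sigma$ of $\mathcal T_X$, let $c(\sigma)\subset X_\omega$ be the limit of a corresponding orthant. Counting hyperplanes shows that points of $c(\sigma)$ and $c(\tau)$ with coordinates $(s_v)$ and $(t_v)$ are at distance $\sum_v|s_v-t_v|$. Thus $c$ extends to an injective map on subcomplexes that preserves unions and intersections. Here $c(\emptyset)$ is the base point.

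By Proposition 4.2(c), a Morse quasiflat $Q$ satisfies $Q_\omega=c(\partial Q)$ for a finite union $\partial Q$ of tight simplices. This union determines $Q$ up to finite Hausdorff distance.

### Step 1: chambers

Call a vertex $v$ of a tight simplex $\sigma$ *unbranched* if $|\operatorname{lk}(\sigma-v)|=2$. Its twin class is then a pair $\{v,\bar v\}$ of regular vertices. The *chamber* $[\sigma]$ is the full subcomplex spanned by $\sigma$ and the twins of its unbranched vertices. It is a join of twin pairs and *single* vertices. By Lemma 4.1, each of its maximal simplices is tight and has the same chamber. The same lemma gives:

**(Swap)** If $v$ is single in a chamber, replacing $v$ by a different regular twin gives another chamber.

**Lemma 5.1.** *The chamber $[\sigma]$ is the intersection of all the complexes $\partial Q$ containing $\sigma$.*

*Proof.* Since $c(\partial Q)$ is a manifold without boundary, each codimension-one face in $\partial Q$ lies in two maximal simplices. Crossing the faces opposite unbranched vertices shows that $\sigma\subset\partial Q$ implies $[\sigma]\subset\partial Q$.

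Conversely, write $\sigma=\{v_1,\dots,v_k\}$ and choose regular twins $v_j'\ne v_j$. By Lemmas 2.2 and 4.1, the pairs $\{v_j,v_j'\}$ span the boundary of a tight flat, which is Morse. Suppose $v_j$ is branched. Apply Lemma 3.2(b) to a factor with hyperplanes $\bigcap_{i\ne j}v_i^\perp$. This gives a regular $u\in\operatorname{lk}(\sigma-v_j)\setminus\{v_j,v_j'\}$ with $\operatorname{lk}(u)\subset\operatorname{lk}(v_j)$. Replacing $v_j'$ by $u$ gives a tight flat whose boundary contains $\sigma$ but not $v_j'$. ∎

For $p\in c(\mathcal T_X)$, intersect all the sets $Q_\omega$ containing $p$. If $p\in c(\sigma)$ with $\sigma$ tight, the result lies in $c[\sigma]$, with equality when $p$ is interior. No chamber properly contains another. So the cones on chambers are exactly the maximal sets arising in this way, and $h$ permutes them between $X$ and $Y$.

Call an intersection of chambers a *cell*. We obtain a bijection $\Sigma\mapsto\Sigma'$ from cells of $X$ to cells of $Y$, with $h(c\Sigma)=c\Sigma'$. It preserves chambers and intersections.

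### Step 2: an isomorphism $\mathcal T_X\to\mathcal T_Y$

A cell $\Sigma$ is a join of $e$ twin pairs and $b$ single vertices, so $c\Sigma\cong\mathbb R^e\times[0,\infty)^b$. The join $\Sigma_0$ of its pairs is also a cell. For a chamber, swap all single vertices and intersect with the original; for a general cell, intersect the results.

Thus $\Sigma_0$ is the largest subcell whose cone is a manifold without boundary. It follows that $(\Sigma_0)'=(\Sigma')_0$, and that $\Sigma$ and $\Sigma'$ have the same $e$ and $b$. In particular they have equally many vertices.

Let $\Sigma(v)$ be the smallest cell containing $v$. The *fibre* of a cell $\Sigma$ is $\{v:\Sigma(v)=\Sigma\}$. By induction on the size of $\Sigma$, the fibres of $\Sigma$ and $\Sigma'$ have equal size. By (Swap), a nonempty fibre is of one of two kinds.

- If $v$ is single in some chamber, then $v$ is alone in its fibre.
- Otherwise $v$ and $\bar v$ lie in exactly the same chambers. The fibre of $v$ is then a union of twin pairs.

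Choose bijections between corresponding fibres, respecting twin pairs in the second case. This gives a bijection $\phi$ from the vertices of $\mathcal T_X$ to those of $\mathcal T_Y$, which sends the vertices of each cell $\Sigma$ onto those of $\Sigma'$.

We claim that $\phi$ sends each pair $\{v,\bar v\}$ in a chamber to a nonadjacent pair. The only case to check is when $v$ is single in another chamber $\Sigma_1$. Let $\Sigma_2$ be obtained from $\Sigma_1$ by swapping $v$ for $\bar v$. Since $(\Sigma_i)_0$ corresponds to $(\Sigma_i')_0$, the vertex $\phi v$ is single in $\Sigma_1'$ and $\phi\bar v$ is single in $\Sigma_2'$. So $\phi\bar v$ is adjacent to every vertex of $\Sigma_1'$ other than $\phi v$. Tight simplices are maximal, so it is not adjacent to $\phi v$.

Corresponding chambers have equally many pairs, so $\phi$ is an isomorphism on each chamber. Hence $\phi:\mathcal T_X\to\mathcal T_Y$ is an isomorphism. Since $\partial Q$ is a union of chambers,
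$$\phi(\partial Q)=\partial f(Q)\quad\text{for every Morse quasiflat } Q.\tag{2}$$

### Step 3: the remaining edges

The subcomplex $\mathcal T_X$ need not be full, so one more argument is required.

**Lemma 5.2.** *Let $v$ be a vertex of $\mathcal T_X$. Suppose that $y\in\Delta_Y$ is adjacent to $\phi u$ for every regular twin $u$ of $v$. Then $y$ is adjacent to $\phi v$.*

*Proof.* Take a tight simplex $\{v,v_2,\dots,v_k\}$ and regular twins $v_j'\ne v_j$. Let $\Omega$ be the join of the pairs $\{v_j,v_j'\}$. Let $D$ be a factor with hyperplanes $v^{\perp\perp}$. By Lemma 2.2 there is a product $D\times\Pi\subset X$, where $\Pi$ is a flat with boundary $\Omega$ (a point if $k=1$).

Let $\ell\subset D$ join the vertices $u_\pm$ of Lemma 3.2(a), and let $a$ be an automorphism stabilising $D$. The ends of $a\ell$ are regular twins of $v$. Moreover $S^\perp=v^\perp$ for all large $S\subset\mathcal W(a\ell)$, with a threshold independent of $a$. So the flats $a\ell\times\Pi$ are uniformly tight. By (F2), they cover $D\times\Pi$ up to bounded error.

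In $Y$, take a factor $A$ with hyperplanes $y^\perp\cap\bigcap_{z\in\phi\Omega}z^\perp$, where $z$ runs over vertices. Take a product $A\times\Pi'$, where $\Pi'$ is a flat with boundary $\phi\Omega$. By hypothesis $\phi(au_\pm)\in\partial A$, so these vertices are the ends of a line $\ell_a\subset A$.

By (2), $f(a\ell\times\Pi)$ is at finite Hausdorff distance from $\ell_a\times\Pi'$. Pull back to $X$ and apply Proposition 4.2(b): the distance is bounded independently of $a$. Hence $f(D\times\Pi)$ lies in a bounded neighbourhood of $A\times\Pi'$.

Finally, $D\times\Pi$ contains a tight flat whose boundary contains $v$. By (2), a ray representing $\phi v$ stays close to $A\times\Pi'$, so almost all its hyperplanes lie in $\mathcal W(A)\cup\mathcal W(\Pi')$. Since $\phi v\notin\phi\Omega$, we get $\phi v\in\partial A\subset\operatorname{lk}(y)$. ∎

Let $v,w$ be vertices of $\mathcal T_X$ that are adjacent in $\Delta_X$. Any regular twins of $v$ and $w$ span an edge of $\mathcal T_X$, so their images are adjacent. Applying Lemma 5.2 twice shows that $\phi v$ and $\phi w$ are adjacent. The same argument applies to $\phi^{-1}$.

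Thus $\phi$ is an isomorphism between the full subcomplexes spanned by $\mathcal T_X$ and $\mathcal T_Y$. These contain all regular vertices, so Proposition 3.3 gives $\Delta_X\cong\Delta_Y$. ∎

## 6. Proof of Theorem 2

Let $Y$ be a cubulation of a virtually compact special group $G$. We must prove (F) for $Y$.

After passing to finite index, $G$ lies in a right-angled Artin group and acts cocompactly on a convex subcomplex $X$ of the universal cover of its Salvetti complex [HW]. The complex $X$ satisfies (F) by [BHS]. We may subdivide $Y$ so that $G$ inverts no hyperplane, since factors subdivide to factors.

Fix an arbitrary vertex $o\in Y$ and an equivariant quasi-isometry $q:Y\to X$, extended to send edges to paths of bounded length. A set is *$r$-near* a subgroup $K$ if it lies in the $r$-neighbourhood of $Ko$ in $Y$, or of $Kq(o)$ in $X$. It is *near* $K$ if this holds for some $r$. Write $Z(K)$ for the centraliser in $G$. An element *skewers* a hyperplane if some power maps one of its halfspaces properly into itself.

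We use the following known facts.

**(S1)** The group $G$ is linear and has unique roots. So centralisers satisfy the descending chain condition, and $Z(K_0)=Z(K)$ when $K_0\le K$ has finite index.

**(S2)** If $A\times B\subset X$ is a convex product, then the stabilisers $G_A$ and $G_B$ commute and intersect trivially, and $G_B$ preserves each halfspace of $A$. This holds because the generators labelling $A$ are distinct from, and commute with, those labelling $B$.

**(S3)** A set that is $r$-near both $K$ and $K'$ is $r'$-near $K\cap K'$, where $r'$ depends only on $r,K,K'$.

**(S4)** A subgroup is *convex-cocompact* if it acts cocompactly on a convex subcomplex. This property is preserved by finite intersections and commensurability [FLS, §2]. Such a subgroup $K$ acts cocompactly on a convex *core* $C_K$ whose hyperplanes are exactly those skewered by elements of $K$ [CS, §3].

**(S5)** An abelian subgroup that is not virtually contained in one of higher rank acts cocompactly on a convex product of quasilines [WW].

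By (S1), fact (S5) applies to every maximal abelian subgroup. Applied to a convex-cocompact abelian group $E$ acting on $C_E$, it shows that $C_E$ is a product of quasilines. These are cores of cyclic subgroups that generate a finite-index subgroup of $E$. Indeed, translation numbers along the quasilines virtually identify $E$ with $\mathbb Z^n$, and we take powers of elements on the axes.

The next lemma is a variant of results on normalisers recorded in [FLS, §2]. It holds in both $X$ and $Y$.

**Lemma 6.1.** *If $K$ is convex-cocompact, then $KZ(K)$ acts cocompactly on a convex product $C_K\times\Psi_K$, preserving the splitting. A finite-index subgroup of $K$ acts trivially on $\Psi_K$. Moreover, every centraliser is convex-cocompact.*

*Proof.* The group $KZ(K)$ preserves $C_K\times C_K^\perp$ and its splitting. For $K_0\le K$ of finite index, let $\Phi(K_0)$ be its fixed set in $C_K^\perp$. Every point of $C_K\times\Phi(K_0)$ has a $K_0$-translate that is moved a bounded distance by a fixed finite generating set of $K_0$. Such points form finitely many $Z(K_0)$-orbits. By (S1), $C_K\times\Phi(K_0)$ is near $KZ(K)$.

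Let $\Psi_K$ be the hull of $\Phi(K)$. A hyperplane of $\Psi_K$ separates two fixed points. Its $K$-translates separate the same points, at the same distance from them, so distinct translates cross. Its orbit therefore has size at most the dimension. Since $K$ is finitely generated, some finite-index subgroup $K_0$ preserves all these hyperplanes. Thus $\Psi_K\subset\Phi(K_0)$, which proves the first two claims.

The centre $E$ of $Z(g)$ is the intersection of the maximal abelian subgroups containing $g$. By (S1), (S4) and (S5), it is convex-cocompact. Hence so is $Z(E)=Z(g)$. Every centraliser is a finite intersection of groups $Z(g)$. ∎

### Long segments are good

Call a geodesic $\gamma\subset Y$ *good* if there are an element $a\in G$ skewering a hyperplane of $\gamma$, and a finite set $S\subset\mathcal W(\gamma)$, such that a factor with hyperplanes $S^\perp$ is near $Z(a)$. Otherwise call $\gamma$ *bad*. Translates, subsegments, gates and pointwise limits of bad geodesics are bad.

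**Proposition 6.2.** *There is $R$ such that every segment of length $R$ in $Y$ is good.*

For disjoint hyperplanes $H,H'$ of $X$, define their *bridge* to be the gate of the carrier of $H'$ in the carrier of $H$. It is a factor with hyperplanes $H^\perp\cap H'^\perp$. It meets every convex set crossed by both $H$ and $H'$. Since gates are 1-Lipschitz:

$$\text{A path crossing } H\text{ and } H'\text{ within time } t\text{ passes within } t\text{ of their bridge.}\tag{3}$$

*Proof of Proposition 6.2.*

**Step 1: if $\langle e\rangle\ne1$ is convex-cocompact in $Y$ with core $L$, then long segments of $L$ are good.**

Apply (S5) in $X$ to a maximal abelian subgroup containing $e$. After replacing $e$ by a power, we have $e=e_1\cdots e_j$, where the nontrivial groups $\langle e_i\rangle$ have cores $L_i\subset X$ spanning a convex product. By (S2), $e$ acts on the halfspaces of $L_i$ as $e_i$ does.

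Fix $i$. By (F1), after taking a further power there is a chain $(e^n\mathfrak h)$ in $L_i$ with $H^\perp\cap(eH)^\perp=\mathcal W(L_i)^\perp$. The bridges of consecutive hyperplanes lie in $L_i\times L_i^\perp$, which is near $Z(e_i)$ by (F2) and (S2).

Let $L'$ be any parallel copy of $L$. It contains a line whose $q$-image crosses $n-O(1)$ consecutive hyperplanes of the chain in time $O(n)$. Only the additive error depends on $L'$. So the image crosses two consecutive hyperplanes within a time bounded independently of $L'$. By (3), $L'$ has a point uniformly near $Z(e_i)$.

Since $e\in Z(e_i)$, every hyperplane of $L'$ crosses the core of $Z(e_i)$ in $Y$. So the distance to that core is constant on $L'$. By (S3), $P=L\times L^\perp$ is near $\bigcap_iZ(e_i)\subset Z(e)$. Thus $Z(e)$ acts cocompactly on $P$.

Let $V$ be dual to an edge leaving $P$. If $V$ crossed infinitely many hyperplanes of $L$, then by (S3) a power of $e$ would stabilise $V$. Then $V$ would cross all hyperplanes of $L$, hence cross $P$, which is impossible. There are finitely many $Z(e)$-orbits of such $V$, so each crosses a uniformly bounded number of hyperplanes of $L$. For a long segment $I\subset L$ and $x\in I$, it follows that $I_x^\perp\subset P$. So $I$ is good, with $a=e$.

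**Step 2: a bad ray yields long homogeneous chains.**

Suppose the proposition fails. By cocompactness there is a bad ray. Choose a bad ray $\gamma$ and an abelian subgroup $E$, possibly trivial, such that $\gamma$ is near $Z(E)$ and the rank of $E$ is maximal. Replace $E$ by the centre of $Z(E)$, so that $E$ is convex-cocompact in both complexes.

Lemma 6.1 gives products $C_E\times\Psi_E\subset Y$ and $C_E^X\times\Psi_E^X\subset X$. By Step 1, the gate of $\gamma$ in $C_E$ is finite. So we may replace $\gamma$ by its gate in $\Psi_E$. Both $\Psi_E$ and $\Psi_E^X$ are quasi-isometric to $Z(E)/E$ through orbit maps. By Dilworth's theorem, the ends of $q\gamma[0,n]$ are therefore separated by a chain of halfspaces of $\Psi_E^X$ whose length is linear in $n$.

Say that a path *traverses* a chain $\mathfrak h_0\supset\dots\supset\mathfrak h_m$ if it starts outside $\mathfrak h_0$ and ends in $\mathfrak h_m$. The *height* of the chain is the greatest length of a strictly decreasing sequence of sets $S^\perp$ beginning with $H_0^\perp\cap H_m^\perp$. Heights are bounded by (F1).

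Let $j$ be maximal with this property: for some integer $\kappa$ and arbitrarily large $m$, a subpath of $q\gamma$ of length at most $\kappa m$ traverses a chain in $\Psi_E^X$ with $m+1$ terms and height at least $j$. By maximality there is $m_0$ such that every chain in $\Psi_E^X$ with $m_0+1$ terms, traversed by $q\gamma$ within time $3\kappa m_0$, has height at most $j$.

Cut one of the long chains into blocks of $m_0$ steps. At least half of the blocks are traversed within time $3\kappa m_0$. By comparing heights, the hyperplanes crossing both ends of such a block are exactly those in $H_0^\perp\cap H_m^\perp$. Keep the first halfspace of each such block and renumber. For arbitrarily large $m$, we obtain a bad segment $I_m$ of length $O(m)$ such that $qI_m$ crosses a chain $H_0,\dots,H_m$ in $\Psi_E^X$ with
$$H_i^\perp\cap H_l^\perp\ \text{ independent of } i\ne l.$$

The bridges of this chain are parallel factors meeting $C_E^X\times\Psi_E^X$. After translating by $Z(E)$ and passing to a subsequence, the first bridge is a fixed factor $B$. Choose $x\in B\cap(C_E^X\times\Psi_E^X)$ and put $A=B_x^\perp$. All the bridges lie in $A\times B$, on which $G_A\times G_B$ acts cocompactly.

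Apply (3) in the first and last thirds of the chain. After shortening $I_m$, its endpoints are uniformly near $G_AG_B$, and $qI_m$ traverses at least $m/4$ consecutive terms of the chain.

**Step 3: $G_B$ is convex-cocompact in $Y$.**

Suppose $z\ne1$ is central in $G_A$. The factor $B$ contains the copy of $C_E^X$ through $x$, which is stabilised by a finite-index subgroup of $E$. By (S1) and (S2), $E'=\langle E,z\rangle$ is abelian and has larger rank than $E$.

The endpoints of $I_m$ are uniformly near both $Z(E)$ and $G_AG_B\subset Z(z)$, hence near $Z(E')$. This group is convex-cocompact, so all of $I_m$ is uniformly near it. Translating by $Z(E')$ and taking a limit gives a bad ray near $Z(E')$, contradicting the choice of $E$. So $G_A$ has trivial centre.

For large $m$, at least two of the $H_i$ cross the core of $G_A$ in $X$. The orthogonal complement of that core therefore has hyperplanes $\mathcal W(B)$. So $Z(G_A)$ preserves $\mathcal W(B)$, and hence $A\times B$. It follows that $Z(G_A)\cap(G_A\times G_B)=G_B$ has finite index in $Z(G_A)$. Lemma 6.1 and (S4) now prove the claim.

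**Step 4: the contradiction.**

Apply Lemma 6.1 to $G_B$ to get a product $C\times\Psi\subset Y$, and a finite-index subgroup $K\le G_B$ acting trivially on $\Psi$. The endpoints of $I_m$ are uniformly close to this product, because $G_A\subset Z(G_B)$.

Let $J$ be the gate of $I_m$ in a fixed fibre $\Psi$. It is bad and has length $O(m)$. Each endpoint of $J$ is uniformly close to a $K$-translate of the corresponding endpoint of $I_m$. Since $K$ preserves each $\mathfrak h_i$, the path $qJ$ traverses at least $m/4-O(1)$ consecutive terms of the chain.

Let $y$ be the initial point of $J$, and let $C_y\subset J_y^\perp$ be the copy of $C$ through $y$. Suppose that $J_y^\perp$ has a point at distance $s$ from $C_y$. Since $K$ preserves both sets, we may take this point within $s+O(1)$ of $y$. The parallel copy $J'$ of $J$ starting there satisfies $d(J',KJ)\ge s$.

If $m$ is large compared with $s$, then $qJ$ and $qJ'$ both traverse the same $m/5$ consecutive terms. Both paths have length $O(m)$. So for some $i$, both pass from $H_i$ to $H_{i+1}$ in time $O(1)$. By (3), both come within $O(1)$ of the same bridge. By (S2), $K$ preserves every bridge, with uniformly bounded quotient. Hence $d(J',KJ)=O(1)$, with a constant independent of $s$ and $m$.

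Choose $s$ larger than this constant, and then $m$ large. We conclude that $J_y^\perp$ is near $G_B$.

Finally, $Z(G_B)$ has finitely many orbits of halfspaces of $\Psi$, and the length of $J$ tends to infinity. So for large $m$, some $a\in Z(G_B)$ skewers a hyperplane of $J$. Since $G_B\subset Z(a)$, the segment $J$ is good. This is a contradiction. ∎

### Counting factors

**Lemma 6.3.** *Let $K,K'$ be convex-cocompact in $Y$, and let $r\ge0$. There is $r'$ with the following property. Let $F\ni o$ be convex and $r$-near $K$. Suppose there are $b\in Z(K)$ and a parallel copy $F_1$ of $F$ such that $b^{-1}F_1$ meets $N_r(o)$ and is $r$-near $K'$. Then $F$ is $r'$-near $K\cap K'$.*

*Proof.* Say that a convex set *runs along* $K$ if any two of its points are separated by boundedly many hyperplanes outside $\mathcal W(C_K)$. This property, with its bound, is invariant under parallelism and under $Z(K)$. For convex sets meeting $N_r(o)$ it is equivalent to being near $K$, with uniform control of the constants.

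So $b^{-1}F_1$ is uniformly near $K$, and hence near $K\cap K'$ by (S3). It therefore runs along $K\cap K'$. Since $b$ centralises this subgroup, $F$ runs along it too. ∎

We prove the following statement by Noetherian induction on the centraliser $K$, using (S1):

> For every $r$, only finitely many factors of $Y$ contain $o$ and are $r$-near $K$.

The case $K=G$ is (F). Choose a convex set $W\ni o$ on which $Z(K)$ acts cocompactly. Let $F\ni o$ be a factor that is $r$-near $K$, and put $F'=F_o^\perp$. Let $R$ be as in Proposition 6.2.

*Case 1: $F'\not\subset N_R(W)$.* Then $F'$ contains a segment $I$ of length $R$ that starts at a point $x\in W$ and has no hyperplane crossing $W$. Write $I=bI_0$, with $b\in Z(K)$ and $I_0$ in a fixed finite list. Since $I_0$ is good, there is $a=a(I_0)$ skewering one of its hyperplanes such that $I_0^\perp$ is near $Z(a)$.

Every hyperplane skewered by an element of $Z(K)$ crosses $W$, so $a\notin Z(K)$. Thus $K\cap Z(a)$ is a strictly smaller centraliser. The parallel copy of $F$ through $x$ lies in $I_x^\perp$. By Lemma 6.3, $F$ is uniformly near $K\cap Z(a)$. There are finitely many choices of $a$, so by induction there are finitely many such $F$.

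*Case 2: $F'\subset N_R(W)$.* If $F'$ is a point, then $F=Y$. Otherwise let $H\in\mathcal W(F')$. It is dual to an edge $b\varepsilon$ of $F'$, with $b\in Z(K)$ and $\varepsilon$ in a fixed finite list. Let $K'$ be the stabiliser of the hyperplane dual to $\varepsilon$, which is convex-cocompact.

The parallel copy of $F$ at an endpoint of $b\varepsilon$ lies in the carrier of $H$. By Lemma 6.3, $F$ lies in a convex set $U_\varepsilon$ on which $K\cap K'$ acts cocompactly, and which depends only on $\varepsilon$ and $r$. The group $K\cap K'$ commutes with $b$, so it stabilises $H$. Hence $\mathcal W(U_\varepsilon)\cap H^\perp$ is a union of some of the finitely many $(K\cap K')$-orbits in $\mathcal W(U_\varepsilon)$.

So these sets belong to a finite family independent of $F$. Their intersection over all $H\in\mathcal W(F')$ is $\mathcal W(F)$. A convex set through $o$ is determined by its hyperplanes, so there are finitely many such $F$.

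This completes the induction and the proof of Theorem 2. ∎

## References

- [AGM] C. Abbott, A. Genevois, E. Martínez-Pedroza, *Homotopy types of complexes of hyperplanes in quasi-median graphs and applications to right-angled Artin groups*, arXiv:2503.08411.
- [BBP] S. Bader, O. Bensaid, H. Petyt, *From branching quasiflats to flats in CAT(0) cube complexes*, arXiv:2605.10248.
- [BHS] J. Behrstock, M. Hagen, A. Sisto, *Hierarchically hyperbolic spaces I*, Geom. Topol. 21 (2017).
- [CCT] C. Cashen, M. Chu, J. Tao, *Hierarchical hyperbolicity of Coxeter groups*, arXiv:2611.17426.
- [CS] P.-E. Caprace, M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011).
- [FFH] T. Fernós, D. Futer, M. Hagen, *Homotopy equivalent boundaries of cube complexes*, arXiv:2303.06932.
- [FLS] E. Fioravanti, I. Levcovitz, M. Sageev, *Coarse cubical rigidity*, arXiv:2210.11418.
- [H13] M. Hagen, *The simplicial boundary of a CAT(0) cube complex*, Algebr. Geom. Topol. 13 (2013); corrigendum, 18 (2018).
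- [H14] M. Hagen, *Cocompactly cubulated crystallographic groups*, arXiv:1202.4462.
- [HKS] J. Huang, B. Kleiner, S. Stadler, *Morse quasiflats II*, arXiv:2003.08912.
- [Ho] N. Hoda, *Crystallographic Helly groups*, Bull. Lond. Math. Soc. 55 (2023).
- [HS] M. Hagen, T. Susse, *On hierarchical hyperbolicity of cubical groups*, arXiv:1609.01313.
- [Hu] J. Huang, *Quasi-isometric classification of right-angled Artin groups I*, arXiv:1410.8512.
- [HW] F. Haglund, D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).
- [Oh] S. Oh, *Quasi-isometry invariants of weakly special square complexes*, arXiv:2009.03865; see also arXiv:2609.25140.
- [PS] H. Petyt, D. Spriano, *Unbounded domains in hierarchically hyperbolic groups*, Groups Geom. Dyn. 17 (2023).
- [Sh] S. Shepherd, *A cubulation with no factor system*, arXiv:2208.10421.
- [WW] D. Wise, D. Woodhouse, *A cubical flat torus theorem and the bounded packing property*, arXiv:1510.00365.
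- [X] X. Xie, *The Tits boundary of a CAT(0) 2-complex*, Trans. Amer. Math. Soc. 357 (2005).
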